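\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\done{\hspace*{\fill}\rule{1.8mm}{2.5mm}\medskip}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\KL}{\mathrm{KL}}

\title{The exact stability region of slotted ALOHA\\ with many independent input streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
$N$ independent Bernoulli streams feed $N$ queues that share a slotted channel. A nonempty queue $i$ transmits with a constant probability $p_i$, and simultaneous transmissions collide. A conjecture going back to 1979 states that some choice of $p$ stabilizes this system only if the arrival rates lie in the capacity region of the collision channel without feedback. We prove it for every $N$ whenever no stream carries more than a fraction $\delta_0$ of the traffic, where $\delta_0>0$ is an absolute constant. The result is exact for each finite system, covers all transmission probabilities, and shows that the boundary of the region is unstable. The proof rests on an entropy balance equation for the stationary distribution.

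\medskip\noindent
{\bf Key-words:} Slotted ALOHA, Retrial queues, Stability region, Entropy balance
\end{abstract}

\section{Introduction}

Retrial queues with constant retrial rates describe users who compete for a common channel. Avrachenkov, Nain and Yechiali \cite{ANY} obtained the stability conditions for two input streams by solving a boundary value problem, and Kim and Kim \cite{KK} settled the case of any number of streams. In these models carrier sensing is perfect, so that attempts never collide. Once collisions are allowed, the basic model is buffered slotted ALOHA, whose stability region has been sought since the work of Tsybakov and Mikhailov \cite{TM}. The central conjecture \cite{TM,RE} is that the arrival rates that can be stabilized are those that can be served when every user always has a packet to send. Up to its boundary, this set is also the capacity region of the collision channel without feedback \cite{MM}.

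The conjecture is known for two users \cite{TM,RE}. For general $N$, Szpankowski \cite{Sz} gave stability conditions in terms of unknown stationary probabilities, and Luo and Ephremides \cite{LE} deduced the conjecture from a second one. Two results are closest to ours. Anantharam \cite{An} proved the conjecture for a particular arrival law that is correlated across users, by means of Harris' inequality. Bordenave, McDonald and Prouti\`ere \cite{BMP} treated independent arrivals in the limit $N\to\infty$. They take finitely many classes of users, transmission probabilities of order $1/N$, and rates at a fixed relative distance from the boundary. We refer to \cite{XWW} for further references.

In this paper we prove the exact statement for independent Bernoulli arrivals, any $N$ and all transmission probabilities, provided that each user carries a small share of the traffic. We do not settle the case where some user has a share larger than an absolute constant $\delta_0$, and we have not computed $\delta_0$.

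What has to be decided is the sign of a correlation between the queues. It can be arbitrarily small, so that no limit theorem detects it. Harris' inequality does not apply either, because at most one packet leaves per slot and this correlates the queues negatively. We obtain the sign from the fact that the entropy of a stationary queue length vector does not change in time. In its simplest form this is the Donsker--Varadhan inequality \cite{DV}, with a guessed reversed process as in \cite{Ke}. We also borrow summation by parts from the Stein--Chen method \cite{BH} and dummy packets from \cite{RE,Sz}.

Section~2 presents the model and the main result. Flow and entropy balance equations are derived in Section~3, and necessary conditions on the transmission probabilities in Section~4. The main result is proved in Section~5, and the maximal throughput is calculated in Section~6. Technical lemmas are collected in the Appendix.

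\section{Model}

There are $N\ge2$ users. Let $Y_i$ be the backlog of user $i$ at the start of a slot. It receives $A_i$ new packets, where the $A_i$ are Bernoulli variables with means $\lambda_i\in(0,1)$, independent over users and slots. Set $Q=Y+A$ and $X_i=\ind\{Q_i>0\}$, and call user $i$ \emph{busy} if $X_i=1$. Busy users transmit independently, user $i$ with probability $p_i\in(0,1]$. If $i$ is the only one to transmit, the departure vector $D$ is the unit vector $\one_i$. Otherwise $D=0$. The next backlog is $Y'=Q-D$. We write
\[
\beta=\prod_j(1-p_jX_j),\qquad \beta_i=\prod_{j\ne i}(1-p_jX_j),\qquad S_i=p_iX_i\beta_i,\qquad S=\sum_iS_i .
\]

The system is \emph{stable} if the backlogs are tight from every initial state. It then has a stationary distribution. When all $p_i<1$, stability is positive recurrence. The system is monotone: with the same transmission coins, adding packets or letting empty users send dummy packets can only increase the backlogs. Hence every $\lambda$ in
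\[
\Lambda=\Big\{\lambda:\ \text{there is } q\in(0,1)^N \text{ with } \lambda_i<q_i\prod_{j\neq i}(1-q_j)\text{ for all } i\Big\}
\]
is stabilized by $p=q$.

\begin{theorem}\label{th:main}
There is an absolute constant $\delta_0>0$ with the following property. Let $N\ge2$ and $\max_i\lambda_i\le\delta_0$, and let $\zeta>0$ solve $\sum_i\lambda_i/(\zeta+\lambda_i)=1$. The following are equivalent:
\begin{itemize}
\item[(i)] the system is stable for some $p\in(0,1]^N$;
\item[(ii)] $\prod_i(\zeta+\lambda_i)<\zeta^{N-1}$;
\item[(iii)] $\lambda\in\Lambda$.
\end{itemize}
\end{theorem}

Put $q_i=\lambda_i/(\zeta+\lambda_i)$. Then $\sum_iq_i=1$ and $q_i\prod_{j\ne i}(1-q_j)=\tau\lambda_i$, where $\tau=\zeta^{N-1}/\prod_j(\zeta+\lambda_j)$. Thus (ii) implies (iii), which implies (i). If (ii) fails, then $\tau\le1$ and $q_i^2\le q_i\prod_{j\ne i}(1-q_j)\le\delta_0$. By monotonicity the theorem therefore follows, with $\delta_0=\delta^2$, from the next result.

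\begin{proposition}\label{prop:critical}
There is $\delta>0$ such that, if $0<q_i\le\delta$, $\sum_iq_i=1$ and $\lambda_i=q_i\prod_{j\ne i}(1-q_j)$, then the system is unstable for every $p\in(0,1]^N$.
\end{proposition}

{\bf Assumption A:} In Sections 3--5 and in the Appendix, $q$ and $\lambda$ are as in Proposition~\ref{prop:critical}, and the system is stable and in steady state. The law of $Q$ is denoted by $\pi$.

\medskip
We shall reach a contradiction. Two users with $p_i=1$ would eventually block each other forever, so there is at most one such user. The empty state can then be reached from every state, and $\pi(0)>0$. Define
\[
z=\prod_i(1-q_i),\quad c=\frac1{2-z},\quad \sigma_i=\frac z{1-q_i}=z+\lambda_i,\quad \mu_i=p_i\sigma_i,\quad u_i=\frac{q_i}{p_i}=\frac{\lambda_i}{\mu_i}.
\]
Note that $z=\e^{-1}+O(\delta)$ and $\mu_i\le1/2$. We do not assume that $u_i<1$.

The constants in $O(\cdot)$ and $\lesssim$ are absolute. We shall fix a small absolute constant $\eta_1$, then a much smaller $\eta$, and set $\eps=\eta^{20}$. The symbol $o(1)$ denotes a quantity that tends to $0$ with $\delta$ for fixed $\eta$, uniformly in $N$, $p$ and $q$. Since $\delta$ is chosen last, such quantities are $O(\eps)$.

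The $k$-th elementary symmetric polynomial is $e_k$. For a vector $b$ and a set $B$ of users, $b^B$ is obtained from $b$ by replacing the coordinates outside $B$ with $0$.

\section{Balance equations}

We use twice the following fact: if $Y$ and $Y'$ have the same law and $f(Y')-f(Y)$ is integrable, then its mean is zero.

\subsection{Flow balance}

Let $d_i=p_i/(1-q_i)$ and $\chi_i=d_i(u_i-X_i)$, so that $1-p_iX_i=(1-q_i)(1+\chi_i)$. Since $\sum_iq_i=1$, expanding the products gives
\begin{equation}\label{eq:T}
T:=1-\frac1z\sum_i(1-q_i)S_i=\sum_{k\ge2}(k-1)e_k(\chi).
\end{equation}
In steady state $\E S_i=\lambda_i$, and $(1-q_i)\lambda_i=zq_i$. Therefore
\begin{equation}\label{eq:flow}
\E\,T=0 .
\end{equation}

\subsection{Entropy balance}

Let $C$ be a set of users, $B$ its complement, and $\bar\alpha=\prod_{k\in C}(1-q_k)$. In this subsection all vectors are indexed by $B$, and $S_i^B$ and $\beta_i^B$ are computed from the users of $B$ alone. We compare the queues of $B$ with a reference system in which $C$ is silent with probability $\bar\alpha$, independently of everything else. Its departure kernel is $P^0(\one_i\,|\,y)=\bar\alpha S_i^B(y)$, with the remaining mass on $0$. Put
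\[
\rho_i(0)=\frac{u_i}{1-\lambda_i},\qquad \rho_i(k)=\frac{u_i(1-\mu_i)}{1-\lambda_i}\quad(k\ge1),\qquad m(y)=\prod_{i\in B}\rho_i(1)^{y_i}.
\]
Let $\tilde m$ be the convolution of $m$ with the law $P_A$ of the arrivals. It is a product measure, and $\tilde m(y+\one_i)=\rho_i(y_i)\tilde m(y)$. Define
\[
F_B(y)=\sum_d\frac{\tilde m(y+d)P^0(d\,|\,y+d)}{m(y)}
\]
and the two reversed kernels
\[
K_A(a\,|\,y)=\frac{m(y-a)P_A(a)}{\tilde m(y)},\qquad
K_D(d\,|\,y)=\frac{\tilde m(y+d)P^0(d\,|\,y+d)}{m(y)F_B(y)} .
\]
Under $K_A$ the coordinates are independent Bernoulli variables with means $\mu_i\ind\{y_i>0\}$.

Let $\xi_i(0)=d_iu_i$ and $\xi_i(k)=d_i(u_i-1)/(1-\mu_i)$ for $k\ge1$. With $\xi_i=\xi_i(y_i)$, the $i$-th factor of $\tilde m/m$ is $1-z\xi_i$. Hence
\begin{equation}\label{eq:Fprod}
F_B(y)=(1+v(y))\prod_{i\in B}(1-z\xi_i),\qquad
v(y)=\bar\alpha\sum_{i\in B}p_i\big(\rho_i(y_i)-\ind\{y_i>0\}\big)\beta_i^B(y).
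\end{equation}
By considering $y_i=0$ and $y_i>0$ in turn, one checks that
\begin{align*}
(1-z\xi_i)\big(1-p_i\ind\{y_i>0\}\big)&=(1-q_i)\big(1+(1-\sigma_i)\xi_i\big),\\
(1-z\xi_i)\,p_i\big(\rho_i(y_i)-\ind\{y_i>0\}\big)&=(1-q_i)\xi_i .
\end{align*}
It follows that $F_B(y)=F(\xi^B)$, where $F$ is the multilinear polynomial
\begin{equation}\label{eq:F}
F(\xi)=\prod_i(1-z\xi_i)+z\sum_i\xi_i\prod_{j\ne i}\big(1+(1-\sigma_j)\xi_j\big).
\end{equation}
Finally, write $\KL$ for relative entropy and set
\[
\cD_B=\E\,\KL\big(P(D_B\in\cdot\,|\,Y'_B)\,\|\,K_D(\cdot\,|\,Y_B')\big),\qquad
\cE_B=\E\,\KL\big(P(D_B\in\cdot\,|\,Q_B)\,\|\,P^0(\cdot\,|\,Q_B)\big).
\]
When $C=\emptyset$ we have $\cE_B=0$, and we write $\cD$ for $\cD_B$.

\begin{proposition}\label{prop:entropy}
Let $\psi_i<1$, $i\in B$, be functions of $Q_B$ taking finitely many values, and let
\[
Z_B(y)=\sum_aK_A(a\,|\,y)\,F_B(y-a)\prod_{i\in B}(1-\psi_i(y))^{a_i}.
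\]
Then
\begin{equation}\label{eq:entropy}
\E\log Z_B(Q_B)-\sum_{i\in B}\E\big[A_i\log(1-\psi_i)\big]\ \ge\ \cD_B-\cE_B .
\end{equation}
\end{proposition}

{\bf Proof.} We drop the index $B$. Let $\pi_Y$ be the law of $Y$. By Bayes' rule,
\[
\frac{\pi_Y(Y')}{\pi_Y(Y)}=\frac{P_A(A)\,P(D\,|\,Q)}{P(A\,|\,Q)\,P(D\,|\,Y')},
\]
while by definition
\[
\frac{m(Y')}{m(Y)}\,F_B(Y')=\frac{P_A(A)\,P^0(D\,|\,Q)}{K_A(A\,|\,Q)\,K_D(D\,|\,Y')}.
\]
All the factors on the right have integrable logarithms, because $A$ and $D$ take finitely many values. So $\log(\pi_Y(Y')/\pi_Y(Y))$ has mean zero, and so does the bounded variable $\log(m(Y')/m(Y))$. Taking logarithms and expectations and subtracting, we get
\[
\E\log F_B(Y)=\E\log\frac{P(A\,|\,Q)}{K_A(A\,|\,Q)}+\cD_B-\cE_B .
\]
The first term on the right can only decrease if $P(A\,|\,Q)$ is replaced by another probability kernel. The choice $K_A(A\,|\,Q)F_B(Q-A)\prod_i(1-\psi_i)^{A_i}/Z_B(Q)$ gives (\ref{eq:entropy}). \done

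\section{Necessary stability conditions}

The next result is a weak form of the recursive conditions of \cite{Sz}. Its proof uses Loynes' theorem \cite{Lo}: a queue with jointly stationary ergodic arrival and service sequences has a stationary version if its arrival rate is below its service rate.

\begin{proposition}\label{prop:order}
The users can be numbered so that $\lambda_1+\dots+\lambda_k\le\prod_{j>k}(1-p_j)$ for all $k$.
\end{proposition}

{\bf Proof.} Fix $\tau<1$. Call a set $J$ of users good if its queues, fed at rates $\tau\lambda_i$, have a stationary law when the users outside $J$ send dummy packets whenever they are empty. A good set satisfies $\tau\sum_{i\in J}\lambda_i\le\prod_{j\notin J}(1-p_j)$, and the empty set is good.

Let $J$ be a good proper subset, started from an ergodic stationary law. For $k\notin J$, let $\alpha_k$ be the rate of the slots in which $k$ alone transmits. Suppose that $\alpha_k<\lambda_k$ for all $k\notin J$, and give these users the rates $\lambda_k$ and large initial backlogs. With positive probability their backlogs never vanish and tend to infinity. On this event no dummy packet is sent, so monotonicity contradicts stability.

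Hence $\alpha_k>\tau\lambda_k$ for some $k\notin J$. By Loynes' theorem and monotonicity, $J\cup\{k\}$ is good. This builds a numbering, and we let $\tau\uparrow1$ along a sequence on which the numbering is constant. \done

We split the users into
\[
M=\{i:p_i\le\eps\}\quad\text{and}\quad L=\{j:p_j>\eps\},\qquad\text{and set}\quad x=\sum_{j\in L}q_j .
\]

\begin{proposition}\label{prop:mass}
We have $\sum_{j\in L}q_j\log(1/q_j)=o(1)$, so that $x=o(1)$, and
\begin{equation}\label{eq:load}
\sum_iq_i\log^+(p_i/q_i)\le 4/\e+O(\eps)<3/2 .
\end{equation}
\end{proposition}

{\bf Proof.} Let $x_k=q_1+\dots+q_k$ and $P_k=\sum_{j>k}p_j$. Since $\lambda_i\ge zq_i$, Proposition~\ref{prop:order} gives $zx_k\le\e^{-P_k}$. The user of $L$ with the $n$-th largest index thus has $q_j\le\min(\delta,3\e^{-(n-1)\eps})$. The first claim follows by dominated convergence.

Let $b_k=\min(x_k,1/\e)$ and $b_0=0$. We use $\log^+t\le\log(1/b)-1+bt$, which holds for $t>0$ and $0<b\le1/\e$. On the one hand,
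\[
\sum_kq_k\big(\log(1/b_k)-1\big)\le\int_0^{1/\e}\big(\log(1/s)-1\big)\,ds=1/\e .
\]
On the other hand,
\[
\sum_kb_kp_k=\sum_k(b_k-b_{k-1})(p_k+P_k)\le\eps+x+\int_0^{1/\e}\log\frac1{zs}\,ds=3/\e+O(\eps).
\]
Adding the two bounds proves (\ref{eq:load}). \done

\section{Derivation of the stability region}

Let us first explain the idea. If the queues were independent and user $i$ were busy with probability $u_i$, then $T$ would have mean zero, in agreement with (\ref{eq:flow}). We show that the dependence between the queues forces $\E\,T>0$. We choose $C$ at random so that, on average, the quadratic part of (\ref{eq:entropy}) is a multiple of that of $T$. We choose the $\psi_i$ so that the terms of higher degree agree as well. The concavity of the logarithm then leaves a positive margin.

\subsection{Choice of $C$ and of the functions $\psi_i$}

Let
\[
\omega(\lambda,\lambda')=\frac{(1-\lambda)(1-\lambda')}{1-c(\lambda+\lambda')} .
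\]
We take for $C$ a random subset of $M$ with at most two elements, independent of the system, such that for $i\ne j$ in $M$
\begin{align*}
P(i\in C)&=1-\omega(\lambda_i,0)=(1-c+O(\delta))\lambda_i,\\
P(C=\{i,j\})&=1-\omega(\lambda_i,0)-\omega(0,\lambda_j)+\omega(\lambda_i,\lambda_j)=\big(1-2c(1-c)+O(\delta)\big)\lambda_i\lambda_j .
\end{align*}
Such a law exists, and $P(C=\emptyset)\ge1/2$, because $1-c\approx0.387$, $1-2c(1-c)\approx0.525$ and $\sum_i\lambda_i\approx0.368$. By construction $P(i,j\in B)=\omega(\lambda_i,\lambda_j)$ for $i\neq j$ in $M$. Averaging over $C$ is denoted by $\E_C$.

Let $\bar\xi_i$ be the mean of $\xi_i(Q_i-a)$ when $a$ is Bernoulli with mean $\mu_iX_i$, and put
\[
a_i=(1-\lambda_i)\bar\xi_i,\qquad g_i=a_i-\chi_i,\qquad w_i=\chi_i^2+p_i^2\,\ind\{Q_i=1\}.
\]
For $Q_i=0$, $Q_i=1$ and $Q_i\ge2$, the values of $a_i/(d_i(1-\lambda_i))$ are $u_i$, $u_i-1+\lambda_i$ and $(u_i-1)/(1-\mu_i)$, respectively. Consequently
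\begin{equation}\label{eq:g}
a_i^2\lesssim w_i\lesssim q_i^2+p_i^2X_i,\qquad |g_i|\lesssim q_i\sqrt{w_i}+w_i .
\end{equation}

Next, define the loads
\[
G^B=\sum_{i\in M\cap B}p_iX_i,\qquad G_L=\sum_{j\in L}p_jX_j,\qquad p_*=\max_{j\in L}p_jX_j,\qquad\Gamma=G_L-p_*,
\]
with $p_*=0$ if $L$ is empty, and the sets of states
\begin{align*}
I_B&=\{|G^B-1|\le\eta,\ \Gamma\le\eta\},\\
H_B&=\{|G^B-1|\le\eta^5,\ \text{exactly two users of $L$ are busy, both with } p_j>\eta\}.
\end{align*}
When $C=\emptyset$ we write $G$ and $I$ for $G^B$ and $I_B$. The set $W=\{|G-1|\le3\eta,\ \Gamma\le\eta\}$ contains every $I_B$.

For $j\in L$ we set $\psi_j=0$ if $Q\in I_B$, or if $Q\in H_B$ and $Q_j=1$. Otherwise we set $\psi_j=1-u_j$.

For $i\in M\cap B$, let $G_i=G^B-p_iX_i$ and
\[
\psi_i=\theta_i\psi_i^0+(1-\theta_i)\psi_i^*,\qquad\theta_i=\theta(G_i)\,\ind\{\Gamma\le\eta\},
\]
where
\begin{align}
\psi_i^0&=\sum_{k\ge3}\frac{\kappa_k}{ck}\,e_{k-1}\big(a^{B\setminus\{i\}}\big),\qquad
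\kappa_k=k-1-c\big[k(1-z)^{k-1}-(-z)^{k-1}\big],\label{eq:psi0}\\
1-\psi_i^*&=\frac{1-\vartheta(G_i)}{\max(G_i,1/4)}+\vartheta(G_i)\min(u_i,1).\nonumber
\end{align}
Here $\theta$ and $\vartheta$ are fixed Lipschitz functions with values in $[0,1]$. The function $\theta$ equals $1$ within $\eta_1/2$ of the point $1$, and equals $0$ at distance $\eta_1$ or more. The function $\vartheta$ equals $0$ on $[0,4.4]$ and $1$ on $[4.5,\infty)$. By Lemma~\ref{lem:sym}, $\psi_i^0=O(\eta_1)$ when $\theta_i>0$, so that $\psi_i<1$. We use (\ref{eq:psi0}) as the definition of $\psi_j^0$ for $j\in L$ too.

For $i\in M\cap B$, the function $\psi_i$ does not depend on $Q_i$, and is therefore independent of $A_i$. Proposition~\ref{prop:entropy} now reads
\begin{equation}\label{eq:Phi}
\E\,\Phi_B\ge\cD_B-\cE_B-\cF_B,
\end{equation}
where
\[
\Phi_B=\log Z_B-\sum_{i\in M\cap B}\lambda_i\log(1-\psi_i),\qquad
\cF_B=-\sum_{j\in L}\E\big[A_j\log(1-\psi_j)\big].
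\]
It remains to bound $\Psi_B=T-(c/z)\Phi_B$ from below.

\subsection{States outside $I_B$}

\begin{proposition}\label{prop:outer}
If $Q\notin I_B$, then $\Psi_B\gtrsim\eta^2(\eta^2+p_*^2)$.
\end{proposition}

{\bf Proof.} In this proof $G$ stands for $G^B$, and $t=1-G$. By (\ref{eq:Fprod}),
\[
Z_B=\E^\dagger[1+v(y)]\prod_{i\in B}n_i .
\]
Here $\E^\dagger$ is the expectation for independent coordinates $y_i\in\{Q_i-1,Q_i\}$ whose laws are proportional to the weights $K_A\cdot(1-z\xi_i)(1-\psi_i)^{Q_i-y_i}$, and $n_i$ is the total weight of coordinate $i$. Checking $Q_i=0$, $Q_i=1$ and $Q_i\ge2$ gives
\[
n_i\le(1-\lambda_i)\Big(1+\frac{X_i\mu_i(1-\psi_i)}{1-\mu_i}\Big),\qquad
P^\dagger\big(\ind\{y_i>0\}\ne X_i\big)\le X_i\mu_i(1-\psi_i).
\]
Changing $y_i$ changes $v$ by $O(p_i)$. Moreover $v=\beta-S+O(\eps)$, because $p_i\rho_i=q_i(1+O(p_i+\delta))$.

Suppose first that $Q\notin H_B$. Then $\mu_j(1-\psi_j)=\lambda_j$ for $j\in L$. The sums of $p_iX_i(1-\psi_i)$ and of $q_i|\log(1-\psi_i)|$ over $M\cap B$ are bounded, by (\ref{eq:load}). It follows that $\E^\dagger v=\beta(Q)-S(Q)+O(\eps)$ and
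\begin{align*}
\frac1z\Big(\sum_{i\in B}\log n_i-\sum_{i\in M\cap B}\lambda_i\log(1-\psi_i)\Big)&\le R+O(\eps),\\
R&:=-1+\sum_{i\in M\cap B}\big[p_iX_i(1-\psi_i)-q_i\log(1-\psi_i)\big].
\end{align*}
Let $\beta_L$ and $b$ be the probabilities that no user, and exactly one user, of $L$ transmits. A sum of independent Bernoulli variables with means at most $\eps$ is within total variation distance $\eps$ of a Poisson law with the same mean \cite{BH}. Hence
\[
\beta=\beta_L\e^{-G}+O(\eps),\qquad S=(\beta_LG+b)\e^{-G}+O(\eps).
\]
Also $T\ge1-S/z$. Bounding the logarithm by its tangent at any $v_0\in[-\frac12,\frac12]$, we obtain
\begin{equation}\label{eq:tangent}
\Psi_B\ge1-(\beta_LG+b)\e^{t}-c\e\Big[\log(1+v_0)+\frac{(\beta_Lt-b)\e^{-G}-v_0}{1+v_0}\Big]-cR-O(\eps).
\end{equation}

\emph{Case 1: $|t|\ge\eta_1$.} Take $v_0=0$. Since $\beta_L+b\le1$ and $c>1/2$, we get $\Psi_B\ge k(G)-cR-O(\eps)$, where
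\[
k(G)=1-\big((1-c)G+c\big)\e^{1-G}.
\]
Here $\theta_i=O(\eps)$. The summands of $R$ are convex in $\psi_i$, so (\ref{eq:load}) gives
\[
R\le(1-\vartheta(G))\log\max(G,1/4)+\tfrac32\vartheta(G)+O(\eps).
\]
By Lemma~\ref{lem:scalar}(i), $\Psi_B\gtrsim1$.

\emph{Case 2: $|t|<\eta_1$ and $Q\notin H_B$.} For $|s|\le2$ we have $\prod_{i\in M\cap B}(1+sa_i)=\e^{st}+O(\eps)$, and the same holds if one factor is deleted. When $\Gamma\le\eta$, the monomials of $\psi_i^0$ that involve users of $L$ contribute $O(\eps+\eta_1G_L)$. Therefore
\[
\psi_i=\psi+O\big(\eps+\eta_1\min(G_L,1)\big),
\]
where $\psi$ does not depend on $i$ and is a convex combination of
\[
\psi^0(t)=\sum_{k\ge3}\frac{\kappa_kt^{k-1}}{c\,k!}\qquad\text{and}\qquad\psi^*(t)=1-\frac1{1-t}.
\]
Taking $v_0=t\e^{t-1}$ in (\ref{eq:tangent}) yields
\[
\Psi_B\ge J(t,\psi)+(1-\beta_L)-(1-c)b-O\big(\eps+\eta_1\min(G_L,1)\big),
\]
with
\[
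J(t,\psi)=1-(1-t)\e^t-c\e\log(1+t\e^{t-1})-c\big[(1-t)(1-\psi)-1-\log(1-\psi)\big].
\]
The constant in front of $\eta_1\min(G_L,1)$ does not depend on $\eta_1$. We have $b\le1-\beta_L$ and $1-\beta_L\ge\frac12\min(G_L,1)$. For small $\eta_1$, Lemma~\ref{lem:scalar}(ii) then shows that $\Psi_B+O(\eps)\gtrsim t^4+\min(G_L,1)$. Outside $I_B$ either $|t|>\eta$ or $G_L>\eta$, which proves the claim in this case.

\emph{Case 3: $Q\in H_B$.} Let $p,p'$ be the transmission probabilities of the two busy users of $L$. Now $\psi_i=O(\eta^5)$ for $i\in M\cap B$, and $T\ge1-\beta_L-b-O(\eta^5)=pp'-O(\eta^5)$. All the other users contribute a factor $1+O(\eta^5)$ to $\prod_in_i$.

For each of the two users, the weight of $\{y_j>0\}$ is $1+O(\delta)$, and the weight of $\{y_j=0\}$ is at most $\mu_j$. Up to $O(\eta^5)$, the value of $1+v$ is $1-z(p+p'-2pp')$, $1-zp$, $1-zp'$ or $1$, according to which of them has $y_j>0$. Hence, up to $O(\eta^5)$,
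\[
Z_B\le1-z(p+p'-2pp')+zp'(1-zp)+zp(1-zp')+z^2pp'=1+\frac zc\,pp' .
\]
Thus $\Psi_B\ge pp'-(c/z)\log(1+(z/c)pp')-O(\eta^5)\gtrsim(pp')^2$, because $p,p'>\eta$. \done

\subsection{States in $I_B$}

Given a state, let $i_*$ be an index that maximizes $w_i$, and define
\[
r=\Big|\sum_{i\ne i_*}a_i\Big|+\Big(\sum_{i\ne i_*}w_i\Big)^{1/2},\qquad
\gamma=\sqrt{w_{i_*}}+r,\qquad U=\gamma^2r^2 .
\]
Put $\ell_{i_*}=r$ and $\ell_i=\gamma$ for $i\ne i_*$, so that $\sum_iw_i\ell_i^2\lesssim U$. When $G$ is bounded, (\ref{eq:g}) gives $\sum_{i\in M}w_i\lesssim\eps$ and $\sum_{i\in M}a_i=1-G+O(\eps)$. It follows that $r\lesssim\eta$ and $\gamma\lesssim\eta+p_*$ on $W$.

All errors will be measured by
\[
V=U\ \text{ on } I,\qquad V=\eta^2(\eta^2+p_*^2)\ \text{ outside } I .
\]
Note that $U\lesssim V$ on $W$. We also need the set
\[
\cS=I^c\ \cup\ \{\text{at least two users of $L$ are busy}\}\ \cup\ \{|G-1|>\eta^5/2\}.
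\]
If two users $j,k$ of $L$ are busy, then $U\ge w_jw_k\gtrsim\eps^4$. If at most one is busy and $|G-1|>\eta^5/2$, then $r\gtrsim\eta^5$. Therefore
\begin{equation}\label{eq:S}
P(Q\in\cS)\lesssim\eps^{-4}\,\E V .
\end{equation}

\begin{proposition}\label{prop:inner}
We have
\[
\E_C\E\big[\Psi_B\ind_{I_B}\big]\ \ge\ \tfrac1{20}\E\big[e_2(a)^2\ind_I\big]-O\big(\eta^2\,\E V+\eta\,\cD+\eps\,\E_CP(Q\notin I_B)\big).
\]
\end{proposition}

{\bf Proof.} On $I_B$ we have $\psi_j=0$ for $j\in L$, and $\psi_i=\psi_i^0$ for $i\in M\cap B$. By Lemma~\ref{lem:sym}, $\psi_i^0=O(\sqrt U)$. Since $F$ is multilinear,
\[
Z_B=(1+f)\prod_{i\in M\cap B}(1-\mu_iX_i\psi_i),\qquad f=F(\tilde\xi^B)-1,
\]
where $\tilde\xi_i$ is the mean of $\xi_i(Q_i-a)$ under the kernel $K_A$ tilted by $(1-\psi_i)^a$. This mean differs from $\bar\xi_i$ only if $Q_i=1$, and then by $O(w_i|\psi_i|)$. Lemma~\ref{lem:sym} gives $\partial_iF=O(\ell_i)$. By the Cauchy--Schwarz inequality, $f=F(\bar\xi^B)-1+O(\sqrt\eps\,U)$.

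Using $\log(1-s)\le-s$ and $\lambda_i-\mu_iX_i=z\chi_i$, we get $\Psi_B\ge\Psi'+\Psi''-O(\sqrt\eps\,U)$, where
\begin{align*}
\Psi'&=\frac cz\big(f-\log(1+f)\big)-\frac cz\sum_{i\in M\cap B}\lambda_i\big(-\log(1-\psi_i)-\psi_i\big),\\
\Psi''&=T-\frac cz\big(F(\bar\xi^B)-1\big)-c\sum_{i\in M\cap B}\chi_i\psi_i^0 .
\end{align*}

\emph{The margin $\Psi'$.} By (\ref{eq:F}), $F$ has no linear part, and the quadratic part of $(c/z)F(\bar\xi^B)$ is $\sum_{i<j\in B}a_ia_j/\omega(\lambda_i,\lambda_j)$. Lemma~\ref{lem:sym} gives
\[
f=\frac zc\,e_2(a^B)+O(\eta\sqrt U),\qquad
\psi_i^0=\frac{\kappa_3}{3c}\,e_2(a^B)+O\big(|a_i|\ell_i+\eta\sqrt U\big).
\]
For $z=1/\e$ we have $\kappa_3=1.348\ldots$ and
\begin{equation}\label{eq:margin}
\frac z{2c}=0.300\ldots,\qquad\frac{\kappa_3^2}{18c}=0.164\ldots
\end{equation}
These are the coefficients of $e_2(a^B)^2$ in the two terms of $\Psi'$. Since $\sum_iq_ia_i^2\ell_i^2\lesssim\delta U$, we conclude that
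\begin{equation}\label{eq:Psi1}
\Psi'\ge\tfrac1{10}\,e_2(a^B)^2-O(\eta^2U).
\end{equation}

\emph{The multilinear part $\Psi''$.} We make four substitutions in $\Psi''$, and record the difference that each of them produces. In every sum below, $\varphi_i$ is a function of the queues other than $i$, and the stated bound holds on $W$ by Lemma~\ref{lem:sym}.
\begin{itemize}
\item[(a)] Replace $\chi$ by $a$ in (\ref{eq:T}) and in the last sum of $\Psi''$. Integrating the gradient along the segment from $\chi$ to $a$, the difference is $\sum_ig_i\varphi_i$ with $\varphi_i=O(\ell_i)$.
\item[(b)] In the terms of $F$ of degree at least three, replace $\bar\xi_i=a_i/(1-\lambda_i)$ by $a_i$ and $\sigma_i=z+\lambda_i$ by $z$. Interpolating in the $\lambda_i$, the difference is $\sum_ia_i\varphi_i$ with $\varphi_i=O(\lambda_i\sqrt U)$.
\item[(c)] In the terms of $T$ of degree at least three, replace $a$ by $a^B$. The difference is $\sum_{k\in C}a_k\varphi_k$ with $\varphi_k=O(\sqrt U)$.
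\item[(d)] Extend the last sum of $\Psi''$ to all of $B$. The difference is $c\sum_{j\in L}a_j\psi_j^0$, with $\psi_j^0=O(\sqrt U)$.
\end{itemize}
After these substitutions, the terms of degree $k\ge3$ in $T-(c/z)F$ add up to $\kappa_ke_k(a^B)$. By (\ref{eq:psi0}) they cancel against $c\sum_{i\in B}a_i\psi_i^0$. What remains is
\[
P_B=e_2(a)-\sum_{i<j\in B}\frac{a_ia_j}{\omega(\lambda_i,\lambda_j)} .
\]

Lemma~\ref{lem:stein} applies to each of the four differences, with $\alpha=o(1)$ and $\alpha'=O(\eta)$. For $\alpha'$ in (a), note that a busy user $i$ has either $i=i_*$ and $\ell_i\lesssim\eta$, or $p_i\lesssim\eta$. In each case $\sum_{i\in M}|f_i\varphi_i|\lesssim\eps$ on $W$. So the four differences contribute
\[
O\big(\eta\,\cD+\eps P(Q\notin I_B)\big)+o(1)\,\E V .
\]

We turn to $P_B$. The indicators of $I_B$ and $I$ differ only on $\cS\cap W$. On $W$ we have $|P_B|\lesssim\delta+\sum_{k\in C}|a_k|$, so that $\E_C|P_B|\lesssim\delta$. By (\ref{eq:S}) we may replace $I_B$ by $I$ at a cost of $o(1)\E V$.

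In $\E_CP_B$, the coefficient of $a_ia_j$ is $1-P(i,j\in B)/\omega(\lambda_i,\lambda_j)$. It vanishes when $i,j\in M$, by the choice of $C$. Otherwise it equals $m_i+m_j+O(\lambda_i\lambda_j)$, where $m_i=0$ on $M$ and $m_j=1-1/\omega(\lambda_j,0)$ on $L$. Hence $\E_CP_B=\sum_{j\in L}a_j\varphi_j$ with $\varphi_j=O(\lambda_j\ell_j)$. Since $w_j\gtrsim q_j^2$ on $L$, Lemma~\ref{lem:stein} applies with $\alpha,\alpha'=O(\delta)$.

Finally, we keep the square in (\ref{eq:Psi1}) only for $C=\emptyset$, which has probability at least $1/2$. This completes the proof. \done

\subsection{Proof of Proposition \ref{prop:critical}}

Let
\[
\Sigma=\E\big[e_2(a)^2\ind_I\big]+\E\big[V\ind_{I^c}\big]+\cD .
\]
The empty state is outside $I$ and $\pi(0)>0$, so $\Sigma>0$. By (\ref{eq:flow}) and (\ref{eq:Phi}),
\[
0=\E\,T\ \ge\ \E_C\E\,\Psi_B+\frac cz\,\E_C\big(\cD_B-\cE_B-\cF_B\big).
\]
We bound $\E_C\E\,\Psi_B$ by Propositions~\ref{prop:outer} and~\ref{prop:inner}. As $\eps=\eta^{20}$, the term $\eps P(Q\notin I_B)$ is absorbed, for each $B$, by half of the bound in Proposition~\ref{prop:outer}. Next, $\E_C\cD_B\ge\cD/2$. By Lemma~\ref{lem:errors},
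\[
\E_C(\cE_B+\cF_B)\lesssim\delta\,\cD+\eps\eta^{-4}\,\E\big[V\ind_{I^c}\big]+o(1)\,\E V .
\]
Altogether there is an absolute constant $c_0>0$ such that
\[
0\ge c_0\Sigma-O\big(\eta\,\Sigma+\eta^2\,\E V\big).
\]
Lemma~\ref{lem:slack} states that $\E V\lesssim\Sigma/\eta$. Hence $0\ge(c_0-O(\eta))\Sigma$, which is false for small $\eta$. This contradicts Assumption A, and proves Proposition~\ref{prop:critical} and Theorem~\ref{th:main}. \done

\section{Maximal throughput}

Let user $i$ generate a fraction $\alpha_i>0$ of a total arrival rate $s$, so that $\lambda_i=s\alpha_i$.

\begin{corollary}
Assume that $\max_i\alpha_i\le\delta_0$, and let $\nu>0$ solve $\sum_i\alpha_i/(\nu+\alpha_i)=1$. Some vector $p$ stabilizes the system if and only if
\[
s<\frac{\nu^{N-1}}{\prod_i(\nu+\alpha_i)} ,
\]
and in that case $p_i=\alpha_i/(\nu+\alpha_i)$ does. In particular, $N\ge1/\delta_0$ users with a common rate $\lambda$ can be stabilized, by equal or unequal transmission probabilities, if and only if $N\lambda<(1-1/N)^{N-1}$.
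\end{corollary}

{\bf Proof.} The bound on $s$ is the total throughput of saturated users with the stated probabilities, so it is at most $1$. If $s>1$, the system is unstable. If $s\le1$, then $\lambda_i\le\delta_0$, and Theorem~\ref{th:main} applies with $\zeta=s\nu$. \done

\begin{remark}
Proposition~\ref{prop:entropy} and Proposition~\ref{prop:order} do not use the smallness of the $q_i$. The margins in (\ref{eq:margin}) and in Lemma~\ref{lem:scalar}, however, are computed for the Poisson limit. This is why our proof does not cover users with a large share of the traffic.
\end{remark}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:scalar}
Let $z=1/\e$, so that $c=0.6126\ldots$
\begin{itemize}
\item[(i)] The function $k$ is increasing, $k(0)>c\log(1/4)$ and $k(4.4)>3c/2$. Moreover $k(G)-c\log G\gtrsim(G-1)^2$ on $[1/4,4.5]$.
\item[(ii)] For small $|t|$, we have $J(t,\psi)\gtrsim t^4$ for every $\psi$ between $\psi^0(t)$ and $\psi^*(t)$.
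\end{itemize}
\end{lemma}

In Section~5, the actual value of $z$ changes these functions by $O(\delta)$.

\medskip
{\bf Proof.} We have $k'(G)=((1-c)G+2c-1)\e^{1-G}>0$. Also $k(0)>-0.67>-0.84>c\log(1/4)$ and $k(4.4)>0.922>0.920>3c/2$.

Let $h(G)=k(G)-c\log G$, so that $h(1)=0$. The function
\[
\e^{G-1}h'(G)=(1-c)(G-1)+c-c\,\e^{G-1}/G
\]
is concave, and it vanishes at $G=1$ with slope $1-c>0$. Thus $h$ decreases on $(0,1)$, while on $(1,\infty)$ it first increases and then decreases. Since $h''(1)>0$ and $h(4.5)>0.928-0.922>0$, (i) follows.

The function $J$ is concave in $\psi$, so it suffices to check (ii) at the two endpoints. From $\log(1+s)\le s$ we get $J(t,\psi^*(t))\ge h(1-t)\gtrsim t^2$. Next let $f=\e^{-zt}(1+zt\e^t)-1$. The definition of $\kappa_k$ gives $1-(1-t)\e^t-(c/z)f=ct\psi^0(t)$. Hence
\[
J(t,\psi^0)=\frac cz\big(f-\log(1+f)\big)-c\big(-\log(1-\psi^0)-\psi^0\big)
=\Big(\frac z{2c}-\frac{\kappa_3^2}{18c}\Big)\frac{t^4}4+O(t^5),
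\]
and (\ref{eq:margin}) completes the proof. \done

\begin{lemma}\label{lem:sym}
Assume that $\Gamma\le\eta$ and $|G-1|\le2\eta_1$, so that $r\lesssim\eta_1$. Let $b$ be a complex vector. Assume that, for some bounded $s\in\mathbb{C}$, we have $|b_i-sa_i|\lesssim q_i\sqrt{w_i}+w_i$ for all $i$, except for a bounded number of indices where $b_i=0$. Then, for an absolute constant $K$,
\[
|e_k(b)|\lesssim\gamma(Kr)^{k-1}\quad(k\ge1),\qquad\text{and}\qquad|e_k(b)|\lesssim(Kr)^k\quad\text{if } b_{i_*}=0 .
\]
The same bounds hold for the homogeneous parts of $T$ and $F$ and of their first partial derivatives, evaluated at such vectors.
\end{lemma}

{\bf Proof.} If $b_{i_*}=0$, then $\sum_ib_i=O(r)$ and $\sum_i|b_i|^2=O(r^2)$. Since $|1+\zeta|\le\exp(\Re\zeta+|\zeta|^2/2)$, the product $\prod_i(1+\tau b_i)$ is bounded for $|\tau|=1/r$. Cauchy's estimate gives the second bound, and the first follows by separating the factor $1+b_{i_*}$.

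The polynomials $T$ and $F$ and their derivatives are bounded combinations of such products and of sums $\sum_i\xi_i\prod_{j\ne i}(1+b_j)$. Each such sum is the derivative at $\tau=0$ of $\prod_j(1+b_j+\tau\xi_j)$, so Cauchy's formula on $|\tau|=1$ reduces it to the previous case. \done

Define $\Delta_i(y)=\sqrt{\pi(y+\one_i)}-\sqrt{\rho_i(y_i)\pi(y)}$.

\begin{lemma}\label{lem:edge}
We have $\displaystyle\sum_i\ \sum_{y:\ y,\,y+\one_i\in W}p_i\Delta_i(y)^2\lesssim\cD$.
\end{lemma}

{\bf Proof.} Take $C=\emptyset$, and write $P(d,y)=P(D=d,Y'=y)$ and $K(d,y)=\pi_Y(y)K_D(d\,|\,y)$. On $W$ we have $S=\e^{-1}+O(\eta)$, so $K_D(0\,|\,y)=(1-S)/(1+v)\ge1/5$. With $\lambda'_i=K_D(\one_i\,|\,y)/K_D(0\,|\,y)$,
\[
\sqrt{p_i\beta_i(y)}\,\Delta_i(y)=\big(\sqrt P-\sqrt K\big)(\one_i,y)-\sqrt{\lambda'_i}\,\big(\sqrt P-\sqrt K\big)(0,y).
\]
Now $\sum_i\lambda'_i\le5$, and relative entropy dominates the squared Hellinger distance. Hence
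\[
\sum_{y\in W}\sum_ip_i\beta_i(y)\Delta_i(y)^2\lesssim\cD .
\]
On $W$ we have $\beta_i\gtrsim1$, unless some user $j\ne i$ with $p_j>1/2$ is busy. Such a user is unique.

It remains to treat these edges. Fix $j$ with $p_j>1/2$. Let $E_l$ be the sum of $p_i\Delta_i(y)^2$ over $i\ne j$ and over the states $y$ with $y_j=l$ such that $y$ and $y+\one_i$ lie in $W$ once $y_j$ is set to $1$. The previous bound gives $E_0\lesssim\cD$. We have
\[
\Delta_i(y+\one_j)=\sqrt{\rho_j(y_j)}\,\Delta_i(y)+\Delta_j(y+\one_i)-\sqrt{\rho_i(y_i)}\,\Delta_j(y).
\]
On $W$ the sums $\sum_ip_iX_i$ and $\sum_ip_i\rho_i$ are bounded, and $\rho_j\le3q_j$. Therefore
\[
E_{l+1}\le6q_jE_l+O\Big(\sum_{y\in W:\ y_j=l}p_j\beta_j(y)\Delta_j(y)^2\Big).
\]
Summing over $l\ge0$ and then over $j$ proves the lemma. \done

\begin{lemma}\label{lem:stein}
Let $(f_i,v_i,\nu_i)$ be $(a_i,q_i,1)$ for all $i$, or $(g_i,q_iw_i,p_i+q_i)$ for all $i$. Let $\varphi_i$ be functions of the queues other than $i$ that are bounded on $W$. Assume that on $W$:
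\begin{itemize}
\item[-] $\sum_iv_i\varphi_i^2\le\alpha U$;
\item[-] $\nu_i|\varphi_i|\le\alpha'$ when $i$ is busy;
\item[-] $|f_j\varphi_j|\lesssim q_j(\delta+\sqrt U)$ when $j\in L$ is not busy.
\end{itemize}
Then
\[
\Big|\E\Big[\ind_{I_B}\sum_if_i\varphi_i\Big]\Big|\lesssim\alpha'\cD+\sqrt{\alpha\,\cD\,\E V}+\E\Big[\ind_{W\setminus I_B}\sum_{i\in M}|f_i\varphi_i|\Big]+o(1)\,\E V .
\]
\end{lemma}

{\bf Proof.} Each of $\chi_i$, $a_i$ and $g_i$ has the form $k\mapsto h(k-1)-\rho_i(k)h(k)$, with $h(-1)=0$ and the following values (the index $i$ is omitted):
\[
\begin{array}{c|cc}
 & h(0) & h(k),\ k\ge1\\\hline
\chi & -d(1-\lambda) & -d(1-\lambda)\\
a & -d(1-\lambda)^2 & -d(1-\lambda)^2/(1-\mu)\\
g & d\lambda(1-\lambda) & -d(1-\lambda)\sigma(p-q)/(1-\mu)
\end{array}
\]
In the last two rows $|h|\lesssim p_i\nu_i$ and $h^2\rho_i/p_i\lesssim v_i$. For a bounded $\varphi$ that does not depend on $Q_i$, summation by parts gives
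\begin{equation}\label{eq:parts}
\E[f_i\varphi]=\sum_yh(y_i)\varphi(y)\,\Delta_i(y)\Big(\Delta_i(y)+2\sqrt{\rho_i(y_i)\pi(y)}\Big).
\end{equation}

We replace $I_B$ by events $I^i$ that do not depend on $Q_i$. For $i\in M$, take
\[
I^i=\big\{|G^{B\setminus\{i\}}-1|\le2\eta,\ \Gamma\le\eta\big\},
\]
so that $I_B\subset I^i\subset W$. For $j\in L$, let $I^j\subset I_B$ be the event that the state lies in $I_B$ once $Q_j$ is set to $1$. By (\ref{eq:parts}), the Cauchy--Schwarz inequality and Lemma~\ref{lem:edge},
\[
\Big|\sum_i\E[f_i\varphi_i\ind_{I^i}]\Big|\lesssim\alpha'\cD+\sqrt{\alpha\,\cD\,\E V}.
\]

For $i\in M$, the replacement costs the third term in the statement. For $j\in L$, it matters only on the set $N_j$ of states $y\in I_B$ with $y_j=0$ and $y+\one_j\notin I_B$. There $\pi(y+\one_j)\ge\lambda_j\pi(y)$, because $A_j$ is independent of $Y$ and of the other arrivals. The state $y+\one_j$ has $\Gamma>\eta$ and at most $2+1/\eps$ busy users in $L$. So
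\[
\sum_{j\in L}q_jP(N_j)\lesssim\eps^{-1}\eta^{-4}\,\E V .
\]
Since $\sqrt U\le\sqrt x+U/\sqrt x$, the cost is at most a constant times $(\delta+\sqrt x)\sum_jq_jP(N_j)+\sqrt x\,\E V$, which is $o(1)\,\E V$. \done

\begin{lemma}\label{lem:slack}
We have $\E V\lesssim\eta^{-1}\big(\E[e_2(a)^2\ind_I]+\E[V\ind_{I^c}]+\cD\big)$.
\end{lemma}

{\bf Proof.} Put $t_i=\sum_{l\ne i}a_l$, $W_i=\sum_{l\ne i}w_l$ and $D_i=\sum_{l\ne i}a_l^2$. We have $2e_2(a)=2a_{i_*}t_{i_*}+t_{i_*}^2-D_{i_*}$ and $W_{i_*}^2\le\sum_iw_iW_i$. It follows that
\[
U\lesssim e_2(a)^2+\sum_iw_i(t_i^2+W_i).
\]
Conversely, the last sum is $O(U)$.

We first replace $w_i$ by $a_i^2$. The values of $a_i$ show that $w_i\lesssim a_i^2+p_i^2\ind\{Q_i=1,\ p_i\le2q_i\}$. If $p_i\le2q_i$ and $y_i=0$, then
\[
p_i^2\pi(y+\one_i)\lesssim a_i(y)^2\pi(y)+\delta\,p_i\Delta_i(y)^2 .
\]
By Lemma~\ref{lem:edge}, for bounded $\varphi_i\ge0$ not depending on $Q_i$,
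\[
\E\Big[\ind_I\sum_iw_i\varphi_i\Big]\lesssim\E\Big[\ind_W\sum_ia_i^2\varphi_i\Big]+\cD .
\]
We use this with $\varphi_i=t_i^2+W_i$. Since $\sum_ia_i^2W_i=\sum_iw_iD_i$, we use it again with $\varphi_i=D_i$. On $W\setminus I$ all these sums are $O(V)$. Hence
\[
\E[U\ind_I]\lesssim\E\Big[\ind_I\Big(e_2(a)^2+\sum_ia_i^2(t_i^2+D_i)\Big)\Big]+\E[V\ind_{I^c}]+\cD .
\]

Expanding $e_2(a)^2$ gives the identity
\[
\sum_ia_i^2(t_i^2+D_i)=4e_2(a)^2-\sum_ja_j\varphi_j,\qquad
\varphi_j=3\sum_{i\ne j}a_i^2(t_j-a_i)+6e_3\big((a_l)_{l\ne j}\big).
\]
Here $\varphi_j$ does not depend on $Q_j$, and $|\varphi_j|\lesssim\gamma^2r\lesssim\sqrt U$ on $W$. On $W\setminus I$ we have $\sum_{j\in M}|a_j\varphi_j|\lesssim\gamma^2\eta\lesssim V/\eta$. Lemma~\ref{lem:stein}, with $\alpha,\alpha'=O(1)$, now gives
\[
\E V\lesssim\E[e_2(a)^2\ind_I]+\eta^{-1}\E[V\ind_{I^c}]+\cD+\sqrt{\cD\,\E V}+o(1)\,\E V .
\]
As $V$ is bounded, the last two terms can be absorbed, and the lemma follows. \done

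\begin{lemma}\label{lem:errors}
We have $\E_C\,\cE_B\lesssim\delta\,\cD+\eps P(Q\notin I)$ and $\cF_B=o(1)\,\E V$.
\end{lemma}

{\bf Proof.} Let $\hat\alpha$ be the conditional probability, given $Q_B$, that $C$ is silent. Then $P(D_B=\one_i\,|\,Q_B)=\hat\alpha S_i^B$.

Consider first the event $\{|G^B-1|\le2\eta,\ \Gamma\le\eta\}$. It depends only on $Q_B$ and is contained in $W$. On it $\sum_iS_i^B\le0.6$, so the $\chi^2$ bound shows that the relative entropy in $\cE_B$ is $O((\hat\alpha-\bar\alpha)^2)$. Let $\hat\chi_k$ be the conditional mean of $\chi_k$ given all the other queues. Since $|C|\le2$,
\[
(\hat\alpha-\bar\alpha)^2\lesssim\sum_{k\in C}\E[\hat\chi_k^2\,|\,Q_B].
\]
Apply (\ref{eq:parts}) to $\chi_k$, with $\varphi$ the indicator of a configuration of the other queues. By the Cauchy--Schwarz inequality, $\hat\chi_k^2$ times the probability of that configuration is at most a constant times $\sum p_k\Delta_k(y)^2$, the sum being over the values of $y_k$. As $P(k\in C)\lesssim\delta$, Lemma~\ref{lem:edge} bounds the contribution of this event by $O(\delta\,\cD)$.

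Outside this event, $Q\notin I$. There the relative entropy is at most that of the transmissions of $C$, given $Q_B$, with respect to independent Bernoulli variables with means $q_k$. This is at most $\sum_{k\in C}(p_k\log^+(p_k/q_k)+2q_k)$, whose average over $C$ is $O(\eps)$ by (\ref{eq:load}). The first claim follows.

For the second claim, let $j\in L$ be busy with $\psi_j\ne0$, so that $Q\notin I_B$. We show that $Q-\one_j\in\cS$. This is clear if $Q-\one_j\notin I_B$, or if two users of $L$ are busy in $Q-\one_j$. In the remaining case, $Q_j=1$ and exactly two users of $L$ are busy in $Q$, both with transmission probability above $\eta$. Since $\psi_j\ne0$, we have $Q\notin H_B$. Thus $|G^B-1|>\eta^5$, and again $Q-\one_j\in\cS$.

As $A_j$ is independent of $Q-A_j\one_j$, we have $P(A_j=1,\ Q-\one_j\in\cS)\le2\lambda_jP(Q\in\cS)$. Therefore
\[
\cF_B\le2P(Q\in\cS)\sum_{j\in L}\lambda_j\log(1/u_j).
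\]
Since $\lambda_j\le q_j\le u_j$, this is $o(1)\,\E V$ by Proposition~\ref{prop:mass} and (\ref{eq:S}). \done

\begin{thebibliography}{99}

\bibitem{An} V. Anantharam, The stability region of the finite-user slotted ALOHA protocol, \emph{IEEE Trans. Inform. Theory} 37 (1991), 535--540.

\bibitem{ANY} K. Avrachenkov, P. Nain and U. Yechiali, A retrial system with two input streams and two orbit queues, Inria Research Report 7999, arXiv:1206.5673 (2012).

\bibitem{BH} A. D. Barbour and P. Hall, On the rate of Poisson convergence, \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984), 473--480.

\bibitem{BMP} C. Bordenave, D. McDonald and A. Prouti\`ere, Asymptotic stability region of slotted Aloha, \emph{IEEE Trans. Inform. Theory} 58 (2012), arXiv:0809.5023.

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I, \emph{Comm. Pure Appl. Math.} 28 (1975), 1--47.

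\bibitem{Ke} F. P. Kelly, \emph{Reversibility and Stochastic Networks}, Wiley, 1979.

\bibitem{KK} B. Kim and J. Kim, Proof of the conjecture on the stability of a multi-class retrial queue with constant retrial rates, \emph{Queueing Systems} 104 (2023), 175--185.

\bibitem{Lo} R. M. Loynes, The stability of a queue with non-independent inter-arrival and service times, \emph{Proc. Cambridge Philos. Soc.} 58 (1962), 497--520.

\bibitem{LE} J. Luo and A. Ephremides, On the throughput, capacity, and stability regions of random multiple access, \emph{IEEE Trans. Inform. Theory} 52 (2006), 2593--2607.

\bibitem{MM} J. L. Massey and P. Mathys, The collision channel without feedback, \emph{IEEE Trans. Inform. Theory} 31 (1985), 192--204.

\bibitem{RE} R. R. Rao and A. Ephremides, On the stability of interacting queues in a multiple-access system, \emph{IEEE Trans. Inform. Theory} 34 (1988), 918--930.

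\bibitem{Sz} W. Szpankowski, Stability conditions for some distributed systems: buffered random access systems, \emph{Adv. Appl. Probab.} 26 (1994), 498--515.

\bibitem{TM} B. S. Tsybakov and V. A. Mikhailov, Ergodicity of a slotted ALOHA system, \emph{Problemy Peredachi Informatsii} 15:4 (1979), 73--87.

\bibitem{XWW} N. Xie, J. M. Walsh and S. Weber, Properties of an Aloha-like stability region, \emph{IEEE Trans. Inform. Theory} 63 (2017), arXiv:1408.3469.

\end{thebibliography}

\end{document}
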